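\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\Ch}{\mathrm{Ch}^{\mathrm{spin}}}
\newcommand{\Conn}{\mathrm{Ch}^{\mathrm{conn}}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\SP}{SP}
\DeclareMathOperator{\OP}{OP}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
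\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A positive Stanley formula\\ for the spin characters of the symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We write the irreducible spin characters of the symmetric groups as sums over
flows. In shifted multirectangular coordinates the formula has no cancellations,
which proves De Stavola's positivity conjecture and extends it to all odd
partitions. The same flows lead to a spin analogue of Kerov's positivity
conjecture, both for the free cumulants of the spin Jucys--Murphy element and for
those of the symmetrized double diagram. For the normalization in Matsumoto's
conjecture we prove integrality; positivity in that normalization remains open.
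\end{abstract}

The projective representations of the symmetric group $\Sym{n}$ that do not come
from linear ones are called \emph{spin representations}. By the work of Schur
\cite{Schur}, their characters are encoded by integers $X^\lambda(\nu)$. Here
$\lambda$ belongs to the set $\SP_n$ of \emph{strict} partitions of $n$ (distinct
parts), and $\nu$ to the set $\OP_n$ of \emph{odd} partitions of $n$ (odd parts).
In terms of Schur's $Q$-functions \cite[III.8]{Macdonald},
\[ Q_\lambda=\sum_{\nu\in\OP_n}2^{\ell(\nu)}z_\nu^{-1}\,X^\lambda(\nu)\,p_\nu, \]
where $\ell(\nu)$ is the number of parts. The number $g^\lambda=X^\lambda(1^n)$
counts standard shifted tableaux of shape $\lambda$.

We draw $\lambda$ as a shifted Young diagram. The boxes of its $i$-th row have
\emph{contents} $0,1,\dots,\lambda_i-1$. We write $[k]=\{1,\dots,k\}$ and
$\N=\{0,1,2,\dots\}$.

\medskip

Matsumoto and \'Sniady \cite{MS1,MS2} found a Stanley formula for the spin
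characters. It is evaluated on the double of $\lambda$, and it does not explain
the positivity that had been observed in these characters
\cite{DeStavola,Matsumoto}. \textbf{The aim of this paper is a formula which is
stated in terms of $\lambda$ itself and makes such positivity visible.}

\section{Normalized characters}

Let $\pi\in\OP_k$ and $\lambda\in\SP_n$. Ivanov's \emph{normalized spin
character} \cite{Ivanov04,Ivanov06} is
\[ \Ch_\pi(\lambda)=n^{\downarrow k}\ \frac{X^\lambda(\pi\cup1^{n-k})}{g^\lambda},
\qquad n^{\downarrow k}=n(n-1)\cdots(n-k+1), \]
with the value $0$ for $n<k$. The \emph{connected characters} $\Conn_\pi$ are
defined by
\[ \Ch_\pi=\sum_{\mathcal I}\ \prod_{S\in\mathcal I}\Conn_{(\pi_i:i\in S)}, \]
where $\mathcal I$ runs over the set-partitions of $[\ell(\pi)]$. In particular
$\Conn_k=\Ch_k$.

\medskip

We encode $\lambda$ by the series
\begin{equation}\label{eq:h}
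h_\lambda(w)=\prod_{i}\frac{w-\lambda_i(\lambda_i+1)}{w-\lambda_i(\lambda_i-1)}
=\sum_{s\geq0}b_{2s}(\lambda)\,w^{-s},
\qquad H_\lambda(z)=z\,h_\lambda(z^2).
\end{equation}
Thus $b_0=1$ and $b_2=-2n$. The \emph{free cumulants} $R_2,R_3,\dots$ of a series
$H(z)=z+O(z^{-1})$ are defined through its compositional inverse
\begin{equation}\label{eq:K}
K(v)=v+\sum_{j\geq2}R_j\,v^{1-j}.
\end{equation}
If $H$ is odd, the odd cumulants vanish. There are three natural choices of $H$.
\begin{itemize}
\item $R_j=R_j(\lambda)$ denotes the free cumulants of $H_\lambda(z)$. The poles
of $1/H_\lambda$ are the numbers $\pm\sqrt{c(c+1)}$, where $c$ is the content of
an addable box. These are the eigenvalues of the next spin Jucys--Murphy element,
cf.~\cite{Petrov,KOR,Hora}. So $R_j$ is the direct counterpart of the cumulants
used in the linear theory \cite{Biane}. The numbers $-b_2,-b_4,\dots$ are the
corresponding Boolean cumulants.
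\item $\widetilde R_j$ denotes the free cumulants of
$\widetilde H_\lambda(z)=z\,h_\lambda(z^2-\frac14)$. They are the free cumulants
of the \emph{symmetrized double diagram} used in \cite{Ivanov06,DeStavola}, see
\cite[Section 4]{Matsumoto}.
\item $R^D_j$ denotes the free cumulants of $z\,h_\lambda(z^2-z)$. They are the
free cumulants of the \emph{double} $D(\lambda)$, the partition with Frobenius
symbol $(\lambda_1,\lambda_2,\dots\mid\lambda_1-1,\lambda_2-1,\dots)$, see
\cite[Section 3]{Matsumoto}.
\end{itemize}
The functions $b_2,b_4,\dots$ are algebraically independent
(Lemma~\ref{lem:dense}). Each of the three families of even cumulants is related
to them by a triangular change of variables, so the polynomial expansions
considered below are unique.

\section{Stanley character formulas}

\subsection{The formula of Matsumoto and \'Sniady}

Let $\sigma_1,\sigma_2\in\Sym{k}$ and let $\mu$ be a Young diagram. Assign a
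column to each cycle of $\sigma_1$ and a row to each cycle of $\sigma_2$, in such
a way that any two intersecting cycles determine a box of $\mu$. The number of
such assignments is $N_{\sigma_1,\sigma_2}(\mu)$. Let $|\sigma_1\vee\sigma_2|$ be
the number of orbits of $\langle\sigma_1,\sigma_2\rangle$, and view $\pi$ as a
permutation of cycle type $\pi$.

\begin{theorem}[\cite{MS1,MS2}]
For $\pi\in\OP_k$ and $\lambda\in\SP$,
\begin{equation}\label{eq:MS}
\Ch_\pi(\lambda)=\sum_{\sigma_1\sigma_2=\pi}
\frac{(-1)^{\sigma_1}}{2^{|\sigma_1\vee\sigma_2|}}\
N_{\sigma_1,\sigma_2}\big(D(\lambda)\big).
\end{equation}
\end{theorem}

The transitive factorizations in \eqref{eq:MS} add up to $\Conn_\pi$.

In the linear theory, Stanley's formula \cite{Feray10} shows that the characters
are positive, up to signs, in multirectangular coordinates. It is also the basis
of the proof of Kerov's positivity conjecture \cite{Feray09,DFS}. Neither
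consequence carries over directly from \eqref{eq:MS}. The multirectangular
coordinates of $D(\lambda)$ involve differences of those of $\lambda$, and the
odd free cumulants of $D(\lambda)$ are polynomials in the even ones with
coefficients of both signs.

\subsection{The main result: a positive spin Stanley formula}

Let $\pi=(\pi_1,\dots,\pi_\ell)\in\OP_k$. Cut $[k]$ into consecutive segments of
lengths $\pi_1,\dots,\pi_\ell$, and call the last element of each segment
\emph{terminal}.

\begin{definition}
A \emph{flow of type $\pi$} is a directed graph $\Phi$ on $[k]$, with edges
labelled by elements of $\N$, which consists of
\begin{itemize}
\item one \emph{simple edge} $i\to i+1$ for each non-terminal $i$;
\item for each $i<j$, an ordered and possibly empty list of \emph{double edges};
a double edge is an ordered pair of edges $i\to j$ whose labels have an even sum.
\end{itemize}
Let $\inn(i)$ be the sum of the labels of the edges entering $i$, and let
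$\out(i)$ be the sum of $(\text{label}+1)$ over the edges leaving $i$. We require
that
\[ d(i):=2+\inn(i)-\out(i) \]
be even and nonnegative for every $i$. The number of double edges is denoted by
$\delta(\Phi)$.
\end{definition}

There are finitely many flows of a given type, because
$\out(i)\leq2+\sum_{j<i}\out(j)$.

Let $n_1,\dots,n_r\in\N$ have sum $N$, and cut $[N]$ into consecutive intervals of
these lengths. A non-crossing partition of $\{0,1,\dots,N+1\}$ is
\emph{admissible} for $(n_1,\dots,n_r)$ if $0$ and $N+1$ lie in the same block,
called the \emph{outer} block, and no other (\emph{inner}) block is contained in a
single interval.

For a vertex $i$ of a flow, let $n_1,\dots,n_r$ be the labels of the edges
entering $i$, in any fixed order. With $\nu$ running over the partitions
admissible for these labels, put
\[
\wt_\Phi(i)=
\begin{cases}
\displaystyle\sum_{\nu:\ |\text{outer block}|=\out(i)}\ \
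\prod_{B\text{ inner}}R_{|B|} & \text{if }\out(i)>0,\\[4ex]
\displaystyle-\sum_{\nu}\ \prod_{B\in\nu}R_{|B|} & \text{if }\out(i)=0.
\end{cases}
\]

\begin{theorem}[The main result]\label{thm:main}
For every $\pi\in\OP_k$ the following equalities of functions on $\SP$ hold:
\begin{align}
(-2)^{\ell(\pi)}\,\Ch_\pi
&=\sum_\Phi2^{\delta(\Phi)}\prod_{i=1}^k b_{d(i)}\label{eq:main-b}\\
&=\sum_\Phi2^{\delta(\Phi)}\prod_{i=1}^k\wt_\Phi(i).\label{eq:main-R}
\end{align}
Both sums run over the flows of type $\pi$.
\end{theorem}

\begin{example}
There are three flows of type $(3)$, and in each the edge $1\to2$ has label $1$.
In the first two the edge $2\to3$ has label $2$ and $0$, respectively. In the
third it has label $0$ and is accompanied by a double edge $2\to3$ with labels
$(0,0)$. Hence
\[ -2\,\Ch_3=b_4+b_2^2+2b_2=-R_4+0-2R_2. \]
\end{example}

For linear characters, positivity in Boolean cumulants (up to signs) was
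conjectured by Rattan and \'Sniady \cite{RS} and proved by Koshida
\cite{Koshida}. This is the closest precedent for \eqref{eq:main-b}. For
$\ell(\pi)=1$ one could deduce the positivity in \eqref{eq:main-b}, without the
formula, from Koshida's theorem and \eqref{eq:MS}. The closest precedent for
\eqref{eq:main-R} is the interpretation of the linear Kerov polynomials by
Do\l\k{e}ga, F\'eray and \'Sniady \cite{DFS}. The proofs below use neither these
results nor \eqref{eq:MS}.

Theorem~\ref{thm:main} is proved in Sections~\ref{sec:res} and~\ref{sec:main}.
First we give its applications.

\subsection{Application: De Stavola's conjecture}

For $\bp=(\bp_1,\dots,\bp_m)$ and $\bq=(\bq_1,\dots,\bq_m)$, let $\bp\rtimes\bq$
be the strict partition with parts $\bq_j,\bq_j-1,\dots,\bq_j-\bp_j+1$ for
$j\in[m]$. The value $\Ch_\pi(\bp\rtimes\bq)$ is a polynomial in $\bp$ and $\bq$.
For $\pi=(k)$, De Stavola \cite[Chapter 4]{DeStavola} conjectured that its
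coefficients become nonnegative after a change of signs, and he proved this for
the terms of top degree. The case $\Ch_1=\sum_j\bp_j\bq_j-\binom{\bp_j}{2}$ shows
that the sign change must be applied to $\bp$.

\begin{corollary}\label{cor:DS}
For every odd partition $\pi$, the polynomial
$(-2)^{\ell(\pi)}\,\Ch_\pi\big((-\bp)\rtimes\bq\big)$ has nonnegative integer
coefficients. It is given without cancellations by \eqref{eq:main-b} with
\[
b_{2s}=\sum_{s_1+\dots+s_m=s}\ \prod_{j:\,s_j>0}
\bp_j(\bp_j+2\bq_j+1)\,\big[(\bp_j+\bq_j)(\bp_j+\bq_j+1)\big]^{s_j-1}.
\]
\end{corollary}

\begin{proof}
The product \eqref{eq:h} telescopes within each block of consecutive parts. After
$\bp$ is replaced by $-\bp$, it becomes
\[
\prod_j\frac{w-\bq_j(\bq_j+1)}{w-(\bp_j+\bq_j)(\bp_j+\bq_j+1)}
=\prod_j\left(1+\frac{\bp_j(\bp_j+2\bq_j+1)}{w-(\bp_j+\bq_j)(\bp_j+\bq_j+1)}\right).
\]
Expand in $w^{-1}$ and apply \eqref{eq:main-b}.
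\end{proof}

\subsection{Application: positivity of spin Kerov polynomials}

In a flow of type $(k)$, the only vertex with $\out(i)=0$ is $k$. So
\eqref{eq:main-R} writes $2\,\Ch_k$ as a sum of monomials in $R_2,R_4,\dots$ with
positive integer coefficients. The first cases are $2\,\Ch_1=R_2$ and
\begin{align*}
2\,\Ch_3&=R_4+2R_2,\\
2\,\Ch_5&=R_6+18R_4+2R_2^2+24R_2,\\
2\,\Ch_7&=R_8+76R_6+72R_4R_2+20R_2^3+684R_4+144R_2^2+720R_2.
\end{align*}
As in the linear case \cite{Feray09,DFS}, the extension to several cycles concerns
the connected characters.

\begin{theorem}\label{thm:Kerov}
For every nonempty odd partition $\pi$, the function $(-1)^{\ell(\pi)-1}\Conn_\pi$
is
\begin{enumerate}
\item[(a)] a polynomial in $\frac12R_2,\frac12R_4,\dots$ with nonnegative integer
coefficients;
\item[(b)] a polynomial in $\widetilde R_2,\widetilde R_4,\dots$ with nonnegative
rational coefficients.
\end{enumerate}
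\end{theorem}

For $\pi=(k)$ the polynomials in (b) are, up to rescaling of the variables, those
of \cite[Section 4]{Matsumoto}. Their coefficients need not be integers:
$2\,\Ch_3=\widetilde R_4+\frac74\widetilde R_2$. The two parts are proved in
Sections~\ref{sec:Kerov} and~\ref{sec:sym}.

\subsection{Towards Matsumoto's conjecture}

Matsumoto \cite{Matsumoto} showed that $\Ch_k$ is a polynomial in
$\frac12R^D_2,\frac12R^D_4,\dots$ with rational coefficients. He conjectured that
the coefficients are nonnegative integers. Their integrality follows from
\eqref{eq:main-b}.

\begin{corollary}
In Matsumoto's polynomial for $\Ch_k$, the coefficient of each monomial with $r$
factors is an integer divisible by $2^{r-1}$.
\end{corollary}

\begin{proof}
Since $(z^2-z)^{-s}\in z^{-2s}(1+z^{-1}\Z[[z^{-1}]])$, inverting the series
$z\,h_\lambda(z^2-z)$ shows that $R^D_{2j}+b_{2j}$ is an integer polynomial in
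$b_2,\dots,b_{2j-2}$. By triangularity, each $b_{2j}$ is an integer polynomial in
the even $R^D$'s. By \eqref{eq:main-b}, so is $2\,\Ch_k$. It has no constant term,
because all these functions vanish on the empty partition.
\end{proof}

\textbf{We do not prove the nonnegativity of these coefficients.} It does not
follow formally from Theorem~\ref{thm:Kerov}, because the change of variables has
both signs; for instance $R_6=R^D_6-3R^D_4+3(R^D_2)^2+2R^D_2$.

\section{Spin characters in terms of residues}\label{sec:res}

For a Laurent series in $z^{-1}$, we denote by $\Res_z$ the coefficient of
$z^{-1}$. Put
\[ \kappa(z,x)=\frac{1}{1-(z-x)^{-2}-(z+x)^{-2}}
=\frac{(z^2-x^2)^2}{(z^2-x^2)^2-2(z^2+x^2)}. \]
Both $\kappa(z,x)$ and $1/(z-x)$ are always expanded in $z^{-1}$, with
coefficients polynomial in $x$. For $H(z)=z+b_2z^{-1}+b_4z^{-3}+\cdots$ define
\begin{equation}\label{eq:I}
I_\pi[H]=\Res_{z_k}\cdots\Res_{z_1}\ \prod_{i}H(z_i)\ \prod_{i<j}\kappa(z_i,z_j)
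\prod_{i\text{ non-terminal}}\frac1{z_i-z_{i+1}}.
\end{equation}
The residue in $z_1$ is taken first. It replaces the factors containing $z_1$ by
a polynomial in $z_2,\dots,z_k$, and so on. The result is a polynomial in
$b_2,b_4,\dots$. Iterated residues of this shape are familiar from shuffle
algebras, see for example \cite{Negut}.

\begin{proposition}\label{prop:res}
For $\pi\in\OP$, with its parts in any order, and $\lambda\in\SP$,
\[ (-2)^{\ell(\pi)}\,\Ch_\pi(\lambda)=I_\pi[H_\lambda]. \]
\end{proposition}

The proof needs two lemmas, one about corners of diagrams and one about traces.

\subsection{Removing a box}

A \emph{signed corner} of $\mu\in\SP$ is a removable box $\square$ together with a
sign. If the box has content $c$, we attach to the signed corner the numbers
\[ x=\pm\sqrt{c(c+1)},\qquad \omega=|\mu|\,g^{\mu\setminus\square}/g^\mu. \]
Both signs are counted even if $c=0$. The first part of the next lemma and the
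expansion \eqref{eq:pf} are standard, cf.~\cite{Petrov,KOR}.

\begin{lemma}\label{lem:corner}
Let $\mu\in\SP$, let $f$ be a polynomial, and let the sums run over the signed
corners of $\mu$.
\begin{enumerate}
\item[(a)] $H_{\mu\setminus\square}(z)=H_\mu(z)\,\kappa(z,x)$.
\item[(b)] $\sum\omega f(x)=-\Res_zH_\mu(z)f(z)$.
\item[(c)] If $y^2=c'(c'+1)$, where $c'$ is the content of a box addable to $\mu$,
then
\[ \sum\frac{\omega f(x)}{y-x}=\Res_z\frac{H_\mu(z)f(z)}{z-y}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Removing the box multiplies $h_\mu(w)$ by
\[ \frac{(w-c(c+1))^2}{(w-(c+1)(c+2))\,(w-c(c-1))}
=\frac{(w-x^2)^2}{(w-x^2)^2-2(w+x^2)}, \]
which is (a).

The residue of $h_\mu$ at the point $\mu_i(\mu_i-1)$ is
\[ -2\mu_i\prod_{j\neq i}
\frac{(\mu_i+\mu_j)(\mu_i-\mu_j-1)}{(\mu_i-\mu_j)(\mu_i+\mu_j-1)}. \]
It vanishes unless the last box of row $i$ is removable. In that case it equals
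$-2\omega$, by Schur's formula
$g^\mu=\frac{|\mu|!}{\prod\mu_i!}\prod_{i<j}\frac{\mu_i-\mu_j}{\mu_i+\mu_j}$.
Therefore
\begin{equation}\label{eq:pf}
H_\mu(z)=z-\sum\frac{\omega}{z-x},
\end{equation}
and (b) follows.

In (c) we have $c'=\mu_j$ for some $j$ (with $\mu_j=0$ for a new row), and
$\mu_j+1$ is not a part of $\mu$. Hence $y\neq x$ for all signed corners, and
$H_\mu(y)=0$ by \eqref{eq:h}. By \eqref{eq:pf}, the right-hand side of (c) equals
\[ yf(y)-\sum\omega\,\frac{f(y)-f(x)}{y-x}
=H_\mu(y)f(y)+\sum\frac{\omega f(x)}{y-x}.\qedhere \]
\end{proof}

\subsection{Traces in the Sergeev algebra}

The Sergeev superalgebra $\cS_n$ is generated by $\Sym{n}$ (even) and by
anticommuting odd elements $\xi_1,\dots,\xi_n$, with $\xi_i^2=1$ and
$\sigma\xi_i\sigma^{-1}=\xi_{\sigma(i)}$. Its Jucys--Murphy elements are
\[ J_i=\sum_{j<i}(1+\xi_j\xi_i)\,(j,i). \]
They commute with each other. The element $J_i$ commutes with $\Sym{i-1}$ and with
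$\xi_j$ for $j\neq i$, and it anticommutes with $\xi_i$. For $s_m=(m,m+1)$ we have
\begin{equation}\label{eq:Hecke}
J_{m+1}s_m-s_mJ_m=1+\xi_m\xi_{m+1}.
\end{equation}

We use the following results of Sergeev and Nazarov \cite{Sergeev,Nazarov}; see
\cite[Sections 3 and 5]{WW}. For $\lambda\in\SP_n$ there is a simple supermodule
$U^\lambda$, with normalized trace $\tr_\lambda=\Tr/\dim U^\lambda$, such that:
\begin{enumerate}
\item[(S1)] $\tr_\lambda\sigma=2^{\ell(\nu)-n}X^\lambda(\nu)/g^\lambda$ for a
permutation $\sigma$ of cycle type $\nu\in\OP_n$.
\item[(S2)] The $J_i$ are diagonalizable, and $U^\lambda=\bigoplus_TU_T$, where
$T$ runs over the standard shifted tableaux of shape $\lambda$. All $U_T$ have the
same dimension. On $U_T$ the element $J_i^2$ acts as $c(c+1)$, where $c$ is the
content of the box containing $i$.
\item[(S3)] The sum of those $U_T$ in which $n$ occupies a given box $\lambda/\mu$
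is, as an $\cS_{n-1}$-module, a sum of copies of $U^\mu$.
\end{enumerate}
The element $\xi_i$ reverses the sign of $J_i$ and of no other $J_j$. So the value
of $\tr_\lambda$ on a function of $J_1,\dots,J_n$ is its average over all $T$ and
all $2^n$ choices of signs of the square roots. Consecutive entries of $T$ have
different contents, so $J_{m+1}-J_m$ is invertible on $U^\lambda$.

\begin{lemma}\label{lem:trace}
Let $m_1<\dots<m_r<n$ and let $\phi$ be any function. On $U^\lambda$,
\[ \Tr\big(s_{m_1}\cdots s_{m_r}\,\phi(J_n)\big)
=\Tr\Big(\phi(J_n)\prod_{t}(J_{m_t+1}-J_{m_t})^{-1}\Big). \]
\end{lemma}

\begin{proof}
We remove the transpositions one at a time, starting from $s_{m_r}$. It suffices
to show that
\[ \Tr(a\,s_m\Pi)=\Tr\big(a\,(J_{m+1}-J_m)^{-1}\Pi\big) \]
for $a\in\Sym{m}$ and any function $\Pi$ of $J_{m+1},\dots,J_n$. By linearity we
may assume that $\Pi$ is the projection onto a joint eigenspace of these elements,
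on which $J_{m+1}=y$. Since $\Pi$ commutes with $a$, the left-hand side equals
$\Tr(a\,\Pi s_m\Pi)$. Multiplying \eqref{eq:Hecke} by $\Pi$ on both sides gives
\[ \Pi s_m\Pi=(\Pi+\Pi\,\xi_m\xi_{m+1}\Pi)\,(J_{m+1}-J_m)^{-1}. \]
If $y\neq0$, then $\Pi\,\xi_m\xi_{m+1}\Pi=0$. If $y=0$, conjugation by $\xi_{m+1}$
fixes $a$, $\Pi$ and $\Pi(J_{m+1}-J_m)^{-1}$, and it negates $\xi_m\xi_{m+1}$. In
both cases the second term contributes nothing to the trace.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:res}]
Write $\ell=\ell(\pi)$ and suppose first that $n\geq k$. Let $\sigma_\pi$ be the
product of the $s_{n-k+i}$ over the non-terminal $i$, in increasing order. It has
cycle type $\pi\cup1^{n-k}$, so (S1) gives
\begin{equation}\label{eq:Ch-tr}
\Ch_\pi(\lambda)=2^{k-\ell}\,n^{\downarrow k}\,\tr_\lambda\sigma_\pi .
\end{equation}
Apply Lemma~\ref{lem:trace} and (S2), and group the tableaux by the positions of
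their $k$ largest entries. We get
\begin{equation}\label{eq:sum}
2^{\ell}\,\Ch_\pi(\lambda)=\sum\ \omega_1\cdots\omega_k
\prod_{i\text{ non-terminal}}\frac1{x_{i+1}-x_i},
\end{equation}
summed over all ways of removing from $\lambda$ signed corners
$x_k,x_{k-1},\dots,x_1$ in this order. For $n<k$ both sides of \eqref{eq:sum} are
zero.

Now sum over $x_1$, then over $x_2$, and so on. When we reach $x_i$, the earlier
summations have produced a polynomial in $x_i,\dots,x_k$ whose coefficients depend
only on $\lambda$. The corner $x_i$ is removed from a diagram $\mu$ with
\[ H_\mu(z)=H_\lambda(z)\prod_{j>i}\kappa(z,x_j), \]
by Lemma~\ref{lem:corner}(a), and the box of $x_{i+1}$ is addable to $\mu$. If $i$
is not terminal, Lemma~\ref{lem:corner}(c) turns the sum over $x_i$ into the
$i$-th residue of \eqref{eq:I}. If $i$ is terminal, Lemma~\ref{lem:corner}(b) does
the same with a factor $-1$. There are $\ell$ terminal vertices.
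\end{proof}

The next lemma lets us treat the $b_{2s}$ as indeterminates.

\begin{lemma}\label{lem:dense}
Let $F$ be a polynomial in $b_2,b_4,\dots$ and $x^2$. Suppose that $F$ vanishes at
$b_{2s}=b_{2s}(\lambda)$, $x^2=\lambda_1(\lambda_1-1)$ for every $\lambda\in\SP$ of
sufficiently large size with $\lambda_1\geq\lambda_2+2$. Then $F=0$.
\end{lemma}

\begin{proof}
The coefficient of $w^{-s}$ in $\log h_\lambda$ is $-2\sum_i\lambda_i^{2s-1}$ plus
a combination of lower odd power sums. Hence $b_2,\dots,b_{2N}$ generate the same
algebra as the power sums with exponents $1,3,\dots,2N-1$. Consider partitions
with $N+1$ parts. These $N$ power sums together with $\lambda_1(\lambda_1-1)$ have
a nonzero Jacobian, namely a multiple of the Vandermonde determinant in
$\lambda_2^2,\dots,\lambda_{N+1}^2$. The partitions in question are Zariski dense
in $\mathbb C^{N+1}$.
\end{proof}

In particular, $I_\pi[H]$ does not depend on the order of the parts of $\pi$.

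\section{Proof of the positive Stanley formula}\label{sec:main}

Let $H(z)=z+O(z^{-1})$ be an odd series with inverse $K$ and free cumulants $R_j$.
Define polynomials $A_n$ by
\begin{equation}\label{eq:Appell}
\frac1{K(v)-x}=\sum_{n\geq0}A_n(x)\,v^{-n-1},\qquad\text{that is,}\qquad
\frac1{z-x}=\sum_{n\geq0}A_n(x)\,H(z)^{-n-1}.
\end{equation}
Since $K$ is odd, $A_n(-x)=(-1)^nA_n(x)$. These are the \emph{free Appell
polynomials}. Product formulas such as \eqref{eq:lin} below are due to Anshelevich
\cite{Anshelevich}; we include a proof.

\begin{lemma}\label{lem:Appell}
For $m,o\in\N$,
\begin{equation}\label{eq:dual}
\Res_zH(z)^{1-o}A_m(z)=
\begin{cases}
1&\text{if }o=m+2,\\
-R_{m+2}&\text{if }o=0,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Moreover,
\begin{equation}\label{eq:lin}
A_{n_1}\cdots A_{n_r}
=\sum_\nu A_{|\mathrm{outer\ block}|-2}\prod_{B\ \mathrm{inner}}R_{|B|},
\end{equation}
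where $\nu$ runs over the partitions admissible for $(n_1,\dots,n_r)$.
\end{lemma}

\begin{proof}
The substitution $v=H(z)$ gives
\[ A_m(x)=\Res_v\frac{v^m}{K(v)-x}=\Res_z\frac{H(z)^mH'(z)}{z-x}, \]
so $A_m$ is the polynomial part of $H^mH'$. The coefficient of $z^{-1}$ in $H^mH'$
is zero, and that of $z^{-2}$ is $\Res_vK(v)v^m=R_{m+2}$. Thus
\[ A_m=H^mH'-R_{m+2}\,z^{-2}+O(z^{-3}). \]
Since $\Res_zH^aH'$ is $1$ for $a=-1$ and $0$ otherwise, \eqref{eq:dual} follows.

For \eqref{eq:lin}, write $Y(v)=1/(K(v)-x)$ and $u_i=1/v_i$. Then
$Y(v_1)Y(v_2)=\frac{Y(v_2)-Y(v_1)}{K(v_1)-K(v_2)}$. Dividing the numerator and the
denominator by $v_1-v_2$, we obtain
\[ \sum_{a,b\geq0}A_aA_b\,u_1^au_2^b
=\frac{\sum_{a,b\geq0}A_{a+b}\,u_1^au_2^b}{1-\sum_{a,b\geq1}R_{a+b}\,u_1^au_2^b}. \]
Therefore
\begin{equation}\label{eq:two}
A_aA_b=\sum R_{a_1+b_1}\cdots R_{a_t+b_t}\ A_{a+b-\sum(a_s+b_s)},
\end{equation}
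summed over $t\geq0$ and positive integers $a_s,b_s$ with $\sum a_s\leq a$ and
$\sum b_s\leq b$.

We now use induction on $r$, the cases $r\leq1$ being clear. Take a partition
admissible for $(n_1,\dots,n_{r-1})$, whose outer block has $a$ points besides the
two endpoints. Insert $b=n_r$ new points just before the right endpoint. Given a
term of \eqref{eq:two}, form $t$ new blocks in turn: the $s$-th consists of the
last $a_s$ unused points among those $a$ and the first $b_s$ unused new points.
The unused points belong to the outer block. The result is admissible for
$(n_1,\dots,n_r)$.

Every admissible partition arises exactly once in this way. Indeed, each inner
block meeting the last interval also meets an earlier one. So these blocks are
nested, and they meet the last interval in consecutive runs starting at its first
point. Deleting the last interval and merging what remains of these blocks with
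the outer block reverses the construction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We expand \eqref{eq:I} in two ways. First we use
\[ \frac1{z-x}=\sum_{n\geq0}\frac{x^n}{z^{n+1}},\qquad
\kappa(z,x)=\sum_{m\geq0}\Bigg(2\sum_{a+b\text{ even}}
\frac{x^a}{z^{a+1}}\,\frac{x^b}{z^{b+1}}\Bigg)^{m}. \]
Choosing a term in each factor $1/(z_i-z_{i+1})$ amounts to labelling a simple
edge. Choosing a term in $\kappa(z_i,z_j)$ amounts to choosing a list of double
edges $i\to j$, each of weight $2$. Vertex $i$ then contributes
$\Res_zH(z)\,z^{\inn(i)-\out(i)}$. This equals $b_{d(i)}$ if $d(i)$ is even and
nonnegative, and is zero otherwise. With Proposition~\ref{prop:res} this proves
\eqref{eq:main-b}.

By \eqref{eq:Appell} and the parity of $A_n$, both expansions remain valid when
each $x^n/z^{n+1}$ is replaced by $A_n(x)/H(z)^{n+1}$. A vertex $i$ with incoming
labels $n_1,\dots,n_r$ now contributes
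\[ \Res_zH(z)^{1-\out(i)}\,A_{n_1}(z)\cdots A_{n_r}(z), \]
which equals $\wt_\Phi(i)$ by Lemma~\ref{lem:Appell}. This weight vanishes if
$d(i)<0$, because the outer block would be too large. It also vanishes if $d(i)$
is odd, because every term then contains an odd cumulant. So only flows
contribute, which proves \eqref{eq:main-R}.
\end{proof}

\section{Proof of Kerov positivity for connected characters}\label{sec:Kerov}

When $\pi$ has several parts, a connected flow may have several vertices with
$\out(i)=0$, so \eqref{eq:main-R} has terms of both signs. We avoid them by means
of a recursion modelled on the Kirkwood--Salsburg equations of statistical
mechanics \cite[Chapter 4]{Ruelle}.

Let $H$ have indeterminate coefficients $b_{2s}$. For a finite list $\by$ of
variables put
\[ H_\by(z)=H(z)\prod_{y\in\by}\kappa(z,y),\qquad I_\pi(\by)=I_\pi[H_\by],
\qquad I_\emptyset(\by)=1. \]
Let $F=\big(F(\by)\big)$ be a family of polynomials, one for each length of $\by$,
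even in every variable. For odd $r$ define, with $z_r=x$,
\begin{equation}\label{eq:T}
(\T_rF)(x,\by)=\Res_{z_{r-1}}\cdots\Res_{z_1}\,F(z_1,\dots,z_r,\by)
\prod_{i=1}^{r-1}\frac{H_{(z_{i+1},\dots,z_r,\by)}(z_i)}{z_i-z_{i+1}}.
\end{equation}
In particular $\T_1F=F$. Changing the signs of $z_1,\dots,z_r$ shows that $\T_rF$
is even in $x$. Placing the part $r$ last in \eqref{eq:I}, we see that
\begin{equation}\label{eq:last}
I_{\pi\cup r}[H]=\Res_xH(x)\,(\T_rI_\pi)(x).
\end{equation}

\begin{lemma}\label{lem:branch}
For every odd partition $\pi$,
\[ I_\pi(x,\by)=I_\pi(\by)
+2\sum_{i=1}^{\ell(\pi)}\pi_i\,\big(\T_{\pi_i}I_{\pi\setminus\pi_i}\big)(x,\by). \]
\end{lemma}

\begin{proof}
We may take $\by$ empty, since the general case follows by substituting $H_\by$
for $H$. By Lemma~\ref{lem:dense}, we may assume that $H=H_\lambda$ with
$|\lambda|=n>k=|\pi|$, and that $x$ is a signed corner with box $\lambda/\mu$.
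Write $\ell=\ell(\pi)$.

View $\pi$ as a permutation of $[k]$. For an injection $\iota\colon[k]\to[n]$, let
$\pi^\iota\in\Sym{n}$ be its transport by $\iota$. Put $\xi_S=\prod_{j\in S}\xi_j$
and
\[ \Sigma_n=2^{-k}\sum_\iota\ \sum_{S\subseteq\iota([k])}\xi_S\,\pi^\iota\,\xi_S^{-1}. \]
This is an even central element of $\cS_n$. By Schur's lemma and \eqref{eq:Ch-tr},
it acts on $U^\lambda$ as the scalar $2^{\ell-k}\Ch_\pi(\lambda)$.

Let $\Pi$ be the projection onto the eigenspace of $J_n^2$ with eigenvalue $x^2$.
By (S3), $\Sigma_{n-1}$ acts on the image of $\Pi$ as $2^{\ell-k}\Ch_\pi(\mu)$. The
difference $\Sigma_n-\Sigma_{n-1}$ consists of the terms with $n\in\iota([k])$.
Exactly $\pi_i\,(n-1)^{\downarrow(k-1)}$ injections put $n$ in the $i$-th cycle.
For each of them, $\pi^\iota$ is conjugate under $\Sym{n-1}$ to the permutation
$\sigma^{(i)}$, defined as $\sigma_\pi$ but with the part $\pi_i$ placed last.
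Since $\Pi$ commutes with $\Sym{n-1}$ and with all $\xi_j$, we obtain
\[ \Ch_\pi(\lambda)-\Ch_\pi(\mu)
=2^{k-\ell}\sum_i\pi_i\,(n-1)^{\downarrow(k-1)}\,
\frac{\Tr(\sigma^{(i)}\Pi)}{\Tr\Pi}. \]

We evaluate these traces as in the proof of Proposition~\ref{prop:res}, now with
$x_k=\pm x$ fixed. The summations over $x_1,\dots,x_{k-1}$ meet $\ell-1$ terminal
vertices, and the two signs of $x_k$ give equal results. Hence
\[ (n-1)^{\downarrow(k-1)}\,\frac{\Tr(\sigma^{(i)}\Pi)}{\Tr\Pi}
=2^{1-k}(-1)^{\ell-1}\big(\T_{\pi_i}I_{\pi\setminus\pi_i}\big)(x). \]
It remains to multiply by $(-2)^\ell$ and to note that
$(-2)^\ell\Ch_\pi(\mu)=I_\pi(x)$, by Lemma~\ref{lem:corner}(a) and
Proposition~\ref{prop:res}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Kerov}(a)]
Let $\cP$ be the set of polynomials which are linear combinations of products
$\prod_jA_{n_j}(y_j)$, in distinct variables $y_j$, with coefficients in
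$\N[R_2,R_4,\dots]$. By \eqref{eq:lin}, $\cP$ is closed under multiplication.

By \eqref{eq:dual}, if $f\in\cP$ and if $\Theta_1,\Theta_2,\ldots\in\cP$ do not
involve $z$, then
\begin{equation}\label{eq:step}
\Res_z\ f\,H(z)\sum_{o\geq1}\Theta_o\,H(z)^{-o}\in\cP.
\end{equation}
The second expansion in the proof of Theorem~\ref{thm:main} shows that every
residue in \eqref{eq:T} has this form. So $\T_r$ preserves $\cP$.

Let $t_1,\dots,t_\ell$ be commuting variables with $t_i^2=0$, and write
$t_S=\prod_{i\in S}t_i$. Define
\[ Z(\by)=\sum_{S\subseteq[\ell]}t_S\,I_{(\pi_i:i\in S)}(\by),\qquad
W(\by)=Z(\by)/Z(\emptyset). \]
The denominator does not involve the variables $\by$, so it commutes with $\T_r$.
Lemma~\ref{lem:branch} therefore gives
\begin{equation}\label{eq:KS}
W(\emptyset)=1,\qquad
W(x,\by)=W(\by)+2\sum_i\pi_i\,t_i\,(\T_{\pi_i}W)(x,\by).
\end{equation}
By induction on $|S|$, and for fixed $S$ on the length of $\by$, the coefficient
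of $t_S$ in $W(\by)$ lies in $2^{|S|}\cP$.

By Proposition~\ref{prop:res}, $(-2)^\ell\Conn_\pi$ is the coefficient of
$t_1\cdots t_\ell$ in $\log Z(\emptyset)$. Write $Z=Z_0+t_\ell Z_1$, with $Z_0$
and $Z_1$ free of $t_\ell$. The coefficient of $t_\ell$ in $\log Z(\emptyset)$ is
$Z_1(\emptyset)/Z_0(\emptyset)$, and
$Z_1(\emptyset)=\Res_xH(x)(\T_{\pi_\ell}Z_0)(x)$ by \eqref{eq:last}. Thus
\begin{equation}\label{eq:conn}
(-2)^\ell\,\Conn_\pi=[t_1\cdots t_{\ell-1}]\ \Res_xH(x)\,(\T_{\pi_\ell}W)(x).
\end{equation}
Since $\Res_xH(x)A_m(x)=-R_{m+2}$, the function $2(-1)^{\ell-1}\Conn_\pi$ lies in
$\N[R_2,R_4,\dots]$ and has no constant term. This implies the claim.
\end{proof}

\section{Proof of Kerov positivity for the symmetrized double}\label{sec:sym}

\begin{proof}[Proof of Theorem~\ref{thm:Kerov}(b)]
We shift the squares of all variables by $\frac14$ in \eqref{eq:KS} and
\eqref{eq:conn}. This creates some negative terms, which we then absorb into the
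factors $\kappa$.

\medskip

\emph{The change of variables.} Write $H(z)=z\,h(z^2)$. The residues in
\eqref{eq:T} act alternately on even and on odd polynomials in $z_i$. For any
series $G$,
\[ \Res_z\frac{z\,G(z^2)}{z-x}=x\,\Res_w\frac{G(w)}{w-x^2},\qquad
\Res_z\frac{z^2\,G(z^2)}{z-x}=\Res_w\frac{w\,G(w)}{w-x^2}. \]
So in the variables $w_i=z_i^2$, the operator $\T_r$ is the iterated residue of
\[ F\cdot w_2w_4\cdots w_{r-1}\prod_{i=1}^{r-1}\frac{h(w_i)}{w_i-w_{i+1}} \]
times the factors $\kappa$, which depend only on the squares of their arguments.

The residue at infinity is invariant under translations. We may therefore
substitute $w_i=z_i^2-\frac14$, and likewise for the squares of the variables in
$\by$, and then run the same computation backwards. In the new variables, $\T_r$
is given by \eqref{eq:T} with three changes:
\begin{itemize}
\item $H$ is replaced by $\widetilde H(z)=z\,h(z^2-\frac14)$;
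\item $\kappa$ is replaced by
\[ \widetilde\kappa(z,x)=\frac{(z^2-x^2)^2}{(z^2-x^2)^2-2(z^2+x^2)+1}
=\frac1{(1-Y_+^2)(1-Y_-^2)},\qquad Y_\pm=\frac1{z\mp x}; \]
\item for each even $i$ there is an extra factor $1-\frac1{4z_i^2}$.
\end{itemize}
In \eqref{eq:conn} the series $H$ is simply replaced by $\widetilde H$.

Define $\widetilde\cP$ in the same way as $\cP$, using the Appell polynomials
$\widetilde A_n$ and the cumulants $\widetilde R_j$ of $\widetilde H$, and allowing
nonnegative rational coefficients. By \eqref{eq:KS} and \eqref{eq:conn}, it
suffices to prove that $\T_r$ preserves $\widetilde\cP$.

Let $u=1/\widetilde H(z)$, and let $\cC$ be the set of power series in $u$ with
coefficients in $\widetilde\cP$. It is closed under sums and products. We write
$f\succeq f'$ if $f-f'\in\cC$. We have $Y_\pm=E\pm O$, where
\[ E=\frac z{z^2-x^2}=\sum_{n\text{ even}}\widetilde A_n(x)\,u^{n+1}\in\cC,\qquad
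O=\sum_{n\text{ odd}}\widetilde A_n(x)\,u^{n+1}\in\cC. \]
For even $i$, parity allows us to replace $1/(z_i-z_{i+1})$ by
$z_i/(z_i^2-z_{i+1}^2)$. In view of \eqref{eq:step}, it remains to show that
\begin{equation}\label{eq:goal}
\widetilde\kappa\in\cC\qquad\text{and}\qquad
\Big(1-\frac1{4z^2}\Big)E\,\widetilde\kappa\in\cC.
\end{equation}

\medskip

\emph{Absorbing the negative term.} By the binomial formula, $Y_+^m+Y_-^m\in\cC$
for all $m$. Hence $\cC$ contains
\[ V=\frac{Y_+^2+Y_-^2}2=E^2+O^2\qquad\text{and}\qquad
\Theta=\frac12\left(\frac1{1-Y_+^2}+\frac1{1-Y_-^2}\right). \]
We have $\widetilde\kappa=\Theta+V\widetilde\kappa$, so
$\widetilde\kappa=\Theta/(1-V)\in\cC$. Since $E/z^2=Y_+Y_-/z=(E^2-O^2)/z$, we also
have
\begin{equation}\label{eq:split}
\Big(1-\frac1{4z^2}\Big)E\,\widetilde\kappa
=E\Theta+\widetilde\kappa\left(EV-\frac{E^2-O^2}{4z}\right).
\end{equation}

Let $\widetilde K$ be the inverse of $\widetilde H$, so that $z=\widetilde K(1/u)$.
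Put
\[ C=1+\sum_j\widetilde R_j\,u^j,\qquad
\gamma=\frac1{\widetilde K'(1/u)}=\frac1{1-\sum_j(j-1)\widetilde R_j\,u^j}. \]
Then $1/z=u/C$. Comparing the two geometric series shows that
$\gamma\pm1/C\in\cC$. Differentiating $Y_\pm=1/(\widetilde K(1/u)\mp x)$ gives
\[ Y_\pm^3=\tfrac12\,\gamma\,u^2\,\partial_u\big(Y_\pm^2\big). \]
Also $u\,\partial_uV\succeq2V$, because $V\in\cC$ is divisible by $u^2$. Therefore
\[ 3EV\ \succeq\ E^3+3EO^2\ =\ \frac{Y_+^3+Y_-^3}2
\ =\ \tfrac12\,\gamma\,u^2\,\partial_uV\ \succeq\ \gamma\,u\,(E^2+O^2)
\ \succeq\ \frac uC\,(E^2-O^2). \]
The last expression is $(E^2-O^2)/z$. So the last factor in \eqref{eq:split} is
$\succeq\frac14EV$ and lies in $\cC$. This proves \eqref{eq:goal} and the theorem.
\end{proof}

\end{document}
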